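\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\dd}{\mathbb D}
\newcommand{\pp}{\mathbb P}
\newcommand{\mm}{\mathbb M}
\newcommand{\bS}{\boldsymbol S}
\newcommand{\cC}{\mathcal C}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\trace}{\operatorname{trace}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Pf}{{\bf Proof. }}
\newcommand{\bl}{$\blacksquare$}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{Meromorphic approximation of matrix functions in $L^p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study approximation of an $m\times n$ matrix function $\Phi$ by meromorphic matrix functions with at most $k$ poles in the unit disk. The error is measured in $L^p(\bS_r)$, $2\le p,r\le\infty$. For scalar functions, and for the uniform norm, the Adamyan--Arov--Krein theorem and its extensions identify the error with a singular number of a Hankel operator. We obtain such a theorem for matrix functions and all $p$ and $r$. The Hankel operator has to act on matrix functions with $N$ columns. If $N\ge n$, the error is the distance from this operator to the operators of rank at most $k$ applied column by column. If $N>(n-1)(k+1)$, the error is its ordinary approximation number of index $Nk$. The case $p=r=2$ is that of best $L^2$ rational approximation of given McMillan degree. The proofs rest on two Borsuk--Ulam theorems for matrix functions. Finally, we show that fewer than $n$ columns do not suffice unless $p=r=\infty$.
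\end{abstract}

\section{\bf Introduction}

The Schur--Takagi problem asks how well a bounded function $\varphi$ on the unit circle $\T$ can be uniformly approximated by the class $H^\infty_{(k)}$. This class consists of sums of a function in $H^\infty$ and a rational function with at most $k$ poles, all in the unit disk $\dd$. The answer is given in terms of the Hankel operator $H_\varphi:H^2\to H^2_-$, $H_\varphi f=\pp_-\varphi f$. Adamyan, Arov, and Krein \cite{AAK} proved that
\begin{equation}\label{aak}
\dist_{L^\infty}\big(\varphi,H^\infty_{(k)}\big)=a_k(H_\varphi),
\end{equation}
where
$$
a_j(T)=\inf\{\|T-K\|:\ \rank K\le j\}
$$
is the $j$th {\it approximation number} of $T$. The substance of \eqref{aak} is that an arbitrary operator of rank $k$ never approximates $H_\varphi$ better than the best Hankel operator of rank at most $k$.

Formula \eqref{aak} has been extended in two directions. First, it holds for matrix functions, with the number of poles understood as the McMillan degree; see Ball and Helton \cite{BH}, Treil \cite{T}, and \cite{P}, Ch.~4. In this form it underlies Hankel norm model reduction \cite{G}. For finer results on the uniform matrix problem see \cite{P}, Ch.~14, and \cite{C}.

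Secondly, Baratchart and Seyfert \cite{BS} proved that for scalar $\varphi\in L^p$, $p\ge2$,
\begin{equation}\label{bs}
\dist_{L^p}\big(\varphi,H^p_{(k)}\big)=a_k\big(H_\varphi:H^q\to H^2_-\big),\qquad \frac1p+\frac1q=\frac12;
\end{equation}
see also Prokhorov \cite{Pr}. For $p=2$ this is a theorem on best rational approximation. The scalar theory has been applied to asymptotics of approximants \cite{BY} and to lower bounds for the error \cite{BCQ}.

This paper is concerned with the problem of joining the two extensions. Let $2\le p,r\le\infty$. For an $m\times n$ matrix function $\Phi\in L^p$, put
$$
d_k(\Phi)=\inf\big\{\|\Phi-Q\|_{L^p(\bS_r)}:\ Q\in H^p_{(k)}\big\},
$$
where $\bS_r$ is the Schatten--von Neumann norm. For $p=r=2$ and $\Phi\in H^2_-$, this is the error of optimal $H_2$ reduction of a system with several inputs and outputs; see \cite{BO}. As far as we know, no analog of \eqref{bs} has been found for $k\ge1$, $m,n\ge2$, and $p<\infty$.

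The obvious analog is false already for $k=0$. This was discovered by Baratchart, Nazarov, and Peller \cite{BNP}, who treated the case $k=0$, $r=\infty$. They also found the remedy: the Hankel operator should be tested on matrix functions rather than on columns, and the result should be measured in the Hilbert--Schmidt norm. We take this idea as our starting point. Define $q$ and $s$ by
\begin{equation}\label{exp}
\frac1p+\frac1q=\frac1r+\frac1s=\frac12,
\end{equation}
and consider the operators
$$
H_\Phi^{\{N\}}:H^q(\bS_s^{n,N})\to H^2_-(\bS_2^{m,N}),\qquad H_\Phi^{\{N\}}F=\pp_-\Phi F.
$$
More generally, for an operator $K$ on column functions, $K^{\{N\}}$ denotes the operator that applies $K$ to each of $N$ columns. Our main results are the formulae
\begin{equation}\label{m1}
d_k(\Phi)=\min_{\rank K\le k}\big\|H_\Phi^{\{N\}}-K^{\{N\}}\big\|,\qquad N\ge n,
\end{equation}
and
\begin{equation}\label{m2}
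d_k(\Phi)=a_{Nk}\big(H_\Phi^{\{N\}}\big),\qquad N>(n-1)(k+1).
\end{equation}
In \eqref{m2} the approximating operators need not have any structure. Both formulae reduce to \eqref{bs} for $m=n=N=1$, to the distance formula of \cite{BNP} for $k=0$, $r=\infty$, $N=n$, and to the matrix version of \eqref{aak} for $p=r=\infty$. None of these results is used in the proof.

The scalar theory applies the Borsuk--Ulam theorem to the Blaschke products of degree at most $k$, which form a sphere. This device goes back to Fisher and Micchelli \cite{FM}. Each Blaschke product is multiplied by an outer maximizing vector that depends on it continuously. For matrix functions there are two obstacles: the inner functions of degree at most $k$ do not form a sphere, and maximizing vectors are no longer unique.

In \S\,3 we overcome the first obstacle by constructing two substitutes for the sphere. In \S\,4 we derive from them two Borsuk--Ulam theorems that incorporate a fixed point condition.

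In \S\,5 we prove \eqref{m1} and \eqref{m2}, and show that continuous nonlinear methods do no better than linear ones. The idea of \cite{BNP} removes the second obstacle. With $n$ columns available, every positive definite matrix polynomial weight has the form $VV^*$ with $V$ analytic. Thus we can work with a convex set of weights and replace the choice of a maximizing vector by a fixed point condition.

In \S\,6 we show that the condition $N\ge n$ is sharp for every $k$. In the last section we give a version of the results that also covers $1\le p<2$. Auxiliary facts are gathered in \S\,2.

\medskip

{\bf Notation and terminology.} We use the following conventions:

\medskip

$\mm_{m,n}$ is the space of $m\times n$ matrices, and $\bS_r^{m,n}$ is this space with the $\bS_r$ norm; $\bS_\infty$ stands for the operator norm;

integrals are taken over $\T$ with respect to normalized Lebesgue measure, and $\|\Psi\|_{p,r}$ is the $L^p$ norm of the function $\|\Psi(\cdot)\|_{\bS_r}$;

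$\pp_+$ and $\pp_-$ are the orthogonal projections onto $H^2$ and $H^2_-=L^2\ominus H^2$;

except in \S\,7, we assume that $2\le p,r\le\infty$ and that \eqref{exp} holds;

as in the scalar theory, {\it finite rank operators on $H^\infty$ are assumed to be given by weak-$*$ continuous functionals}; in \S\S\,5--6 this matters only for $p=2$;

for $N\ge n$ we put $\varkappa=(N-n+1)(k+1)$.

\section{\bf Preliminaries}

{\bf 2.1. Hankel operators of finite rank.} For $1\le p\le\infty$, let $H^p_{(k)}$ be the set of $Q\in L^p(\mm_{m,n})$ for which the block Hankel matrix $\{\hat Q(-i-j-1)\}_{i,j\ge0}$ has rank at most $k$. Equivalently, the $\C^n$-valued polynomials $f$ with $Qf\in H^1$ form a subspace of codimension at most $k$ in the space of all such polynomials. By Kronecker's theorem (\cite{P}, Ch.~2, \S\,5), this means that the antianalytic part of $Q$ is rational, has its poles in $\dd$, and has McMillan degree at most $k$. In this case $H_Q$ has rank at most $k$ and is given by weak-$*$ continuous functionals.

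The set $H^2_{(k)}$ is weakly closed in $L^2$, since it is defined by the vanishing of minors.

We also use the following form of the Beurling--Lax theorem (\cite{P}, Ch.~2, \S\,5). A closed shift-invariant subspace of finite codimension in $H^2(\C^n)$ equals $BH^2(\C^n)$, where $B$ is a rational $n\times n$ inner function. Its codimension is the number of zeros of $\det B$ in $\dd$.

\medskip

{\bf 2.2. Factorization of matrix polynomials.} Let $\Omega$ be an $n\times n$ trigonometric polynomial of degree at most $D$ such that $\Omega\ge0$ on $\T$ and $\det\Omega\not\equiv0$. By the matrix Fej\'er--Riesz theorem (see \cite{R}), there is a unique analytic polynomial $O$ of degree at most $D$ such that
$$
OO^*=\Omega\ \text{ on }\T,\qquad \det O\ne0\ \text{ in }\dd,\qquad O(0)>0.
$$
We call $O$ the {\it outer factor} of $\Omega$.

For fixed $D$, the outer factor depends continuously on $\Omega$. Indeed, if $\Omega_\nu\to\Omega$, then the $O_\nu$ are bounded. By Hurwitz's theorem, each of their limit points has the three properties above, and so equals $O$.

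\medskip

{\bf 2.3. Matrix weights.} Let $\mathcal W$ be the set of $n\times n$ trigonometric polynomials $\Omega$ that are positive definite on $\T$ and satisfy $\|\Omega\|_{q/2,s/2}\le1$. This set is convex. For $\Psi\in L^2(\mm_{m,n})$,
\begin{equation}\label{dual}
\|\Psi\|_{p,r}^2=\sup_{\Omega\in\mathcal W}\int\trace(\Psi\Omega\Psi^*),
\end{equation}
where both sides may be infinite.

Indeed, the left-hand side is $\|\Psi^*\Psi\|_{p/2,r/2}$, and $q/2$, $s/2$ are the exponents dual to $p/2$, $r/2$. So \eqref{dual} holds if $\Omega$ ranges over bounded nonnegative measurable functions of norm at most $1$. The Fej\'er means of such a function have norm at most $1$ and converge to it boundedly almost everywhere. Convex combinations with a small multiple of $I$ make them positive definite.

By \eqref{dual}, the norm $\|\cdot\|_{p,r}$ is weakly lower semicontinuous on $L^2$. Since $H^2_{(k)}$ is weakly closed, the infimum defining $d_k(\Phi)$ is attained.

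\section{\bf Families of co-inner matrix functions}

In this section we construct the two families that replace the sphere of Blaschke products. We assume that $N\ge n$.

\medskip

{\bf Definition.} A function $\Theta\in H^\infty(\mm_{n,N})$ is called {\it co-inner} if $\Theta\Theta^*=I$ almost everywhere on $\T$. We denote by $\cC$ the set of such functions with the metric of $L^2$. We denote by $\cC_k$ the set of $\Theta\in\cC$ for which
$$
\mathcal M_\Theta=\{f\in H^2(\C^n):\ \Theta^*f\in H^2(\C^N)\}
$$
has codimension at most $k$ in $H^2(\C^n)$.

\medskip

If $\Theta\in\cC_k$, $G\in H^p(\mm_{m,N})$, and $V$ is invertible in $H^\infty(\mm_{n,n})$, then
\begin{equation}\label{poles}
G\Theta^*V^{-1}\in H^p_{(k)}.
\end{equation}
Indeed, $G\Theta^*V^{-1}f\in H^p$ for every polynomial $f$ such that $V^{-1}f\in\mathcal M_\Theta$.

Let $P$ be an $n\times N$ analytic polynomial with $\det PP^*\not\equiv0$ on $\T$, and let $O$ be the outer factor of $PP^*$. Put
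$$
\Theta(P)=O^{-1}P.
$$
This function is rational, has no poles in $\dd$, and is co-isometric on $\T$, so it lies in $\cC$. Clearly, $\Theta(PU)=\Theta(P)U$ for constant unitary $U$. By \S\,2.2 and dominated convergence, $\Theta(P)$ depends continuously on $P$ as long as $\deg P$ is bounded.

For an $n\times N$ matrix $X$ and a set $J$ of $n$ column indices, $X_J$ denotes the corresponding square submatrix.

\begin{lem}\label{deg}
Let $\Theta\in H^\infty(\mm_{n,N})$ take contractive values. Suppose that $\det\Theta_J=\pi_J/h$ for all $J$, where the $\pi_J$ are polynomials of degree at most $k$, $h$ is a polynomial without zeros in $\dd$, and $|h|^2=\sum_J|\pi_J|^2$ on $\T$. Then $\Theta\in\cC_k$.
\end{lem}

\Pf By the Cauchy--Binet formula, $\det\Theta\Theta^*=1$ on $\T$. Since $\Theta\Theta^*\le I$, the function $\Theta$ is co-inner.

Since $h(0)\ne0$ and $|h|^2$ is a trigonometric polynomial of degree at most $k$, we have $\deg h\le k$. Hence $b=z^k\bar h/h$ is a Blaschke product of degree at most $k$. The functions
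$$
\psi_J=b\,\overline{\det\Theta_J}=z^k\bar\pi_J/h
$$
are rational, bounded on $\T$, and have no poles in $\dd$. Thus $\psi_J\in H^\infty$.

Let $X$ be obtained from $\Theta$ by replacing its $i$th row with the $j$th coordinate row vector. Then $\det(X\Theta^*)$ is the $(j,i)$ entry of $\Theta^*$. On the other hand,
$$
b\det(X\Theta^*)=\sum_J\psi_J\det X_J\in H^\infty.
$$
Therefore $b\Theta^*\in H^\infty$, and so $\mathcal M_\Theta\supset bH^2(\C^n)$. By \S\,2.1, $\mathcal M_\Theta=BH^2(\C^n)$ with $B$ rational and inner. Put $\Xi=\Theta^*B\in H^\infty(\mm_{N,n})$.

We claim that $\Xi(a)$ has rank $n$ for each $a\in\dd$. Suppose that $\Xi(a)v=0$. Then $\Xi v/(z-a)\in H^2$, and so
$$
f=\frac{Bv}{z-a}=\Theta\,\frac{\Xi v}{z-a}
$$
belongs to $\mathcal M_\Theta=BH^2(\C^n)$. Hence $v/(z-a)\in H^2$, which forces $v=0$.

The maximal minors of $\Xi$ are $\xi_J=\overline{\det\Theta_J}\det B$, and so $b\,\xi_J=\psi_J\det B$. At each point of $\dd$ some $\xi_J$ is nonzero. It follows that $\det B$ divides $b$, and so has at most $k$ zeros. \bl

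\medskip

The first family consists of square functions. It is obtained by iterating the elementary modifications of vector bundles familiar from algebraic geometry. We refer to \cite{MS} for characteristic classes.

\begin{thm}\label{tower}
For each $k\ge0$ there exist a closed oriented manifold $Y_k$ of dimension $2nk$, a Hermitian vector bundle $E_k$ of rank $n$ over $Y_k$, and a continuous family of polynomials $P_y$, $y\in Y_k$, of degree at most $k$ with coefficients in $\operatorname{Hom}((E_k)_y,\C^n)$ such that

{\em(i)} $\Theta(P_y\iota)\in\cC_k$ for every unitary operator $\iota:\C^n\to(E_k)_y$;

{\em(ii)} the top Chern class $e_k=c_n(E_k^*)$ satisfies $\langle e_k^k,[Y_k]\rangle=\pm k!$.
\end{thm}

\Pf Let $Y_0$ be a point, $E_0=\C^n$, and $P=I$. Suppose that $Y_{k-1}$ has been constructed. Identify $\C^2$ with the space of scalar polynomials of degree at most $1$, and let $T$ be the tautological line bundle over its projectivization $\C\pp^1$. Let $\pp(E_{k-1})$ be the bundle of lines in $E_{k-1}$. Over it we have $E_{k-1}=L\oplus L^\perp$, where $L$ is the tautological line bundle. Omitting pullbacks from the notation, we put
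$$
Y_k=\pp(E_{k-1})\times\C\pp^1,\qquad E_k=L^\perp\oplus(L\otimes T).
$$
If $y\in Y_k$ lies over $y'\in Y_{k-1}$, we define
$$
P_y(z)(v+u\otimes\tau)=P_{y'}(z)\big(v+\tau(z)u\big),\qquad v\in L^\perp,\ u\in L,\ \tau\in T.
$$

By induction, $\det(P_y\iota)$ is a nonzero polynomial of degree at most $k$. Let $O$ be the outer factor of $(P_y\iota)(P_y\iota)^*$. Lemma \ref{deg} with $h=\det O$ gives (i).

Put $\eta=c_1(T^*)$ and $\gamma=c_{n-1}((L^\perp)^*)$. By the Whitney formula,
$$
e_k=\gamma\,\big(c_1(L^*)+\eta\big)=e_{k-1}+\gamma\eta.
$$
We have $\eta^2=0$, and $e_{k-1}^k=0$ for dimension reasons. Thus $e_k^k=k\,e_{k-1}^{k-1}\gamma\eta$. On a fiber $\C\pp^{n-1}$ of $\pp(E_{k-1})$ the bundle $L\oplus L^\perp$ is trivial, so $\gamma$ restricts to $\pm c_1(L)^{n-1}$, which is a generator of the top cohomology. Integration over the fibers gives
$$
\langle e_k^k,[Y_k]\rangle=\pm k\,\langle e_{k-1}^{k-1},[Y_{k-1}]\rangle,
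$$
which proves (ii). \bl

\medskip

The second family is parametrized by a sphere, but it lies in $\cC_k$ only in the limit.

\begin{thm}\label{zoom}
There exist a Euclidean sphere $S$ of dimension $2\varkappa-1$ and odd continuous maps $\Theta_\varepsilon:S\to\cC$, $0<\varepsilon<1$, with the following property. If $\varepsilon_\nu\to0$ and $P_\nu\in S$, then a subsequence of $\Theta_{\varepsilon_\nu}(P_\nu)$ converges in $\cC$ to an element of $\cC_k$.
\end{thm}

The proof depends on a dimension count for the jet scheme of a determinantal variety. Such schemes were studied in \cite{KS}; we include the short argument that we need.

\begin{lem}\label{jets}
Let $\mathcal P$ be the space of $n\times N$ polynomials of degree at most $k$. There is a subspace $\mathcal L\subset\mathcal P$ of complex dimension $\varkappa$ such that every nonzero $P\in\mathcal L$ has a minor $\det P_J$ not divisible by $z^{k+1}$.
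\end{lem}

\Pf Let $Z$ be the algebraic cone of all $P\in\mathcal P$ whose maximal minors are divisible by $z^{k+1}$. An algebraic cone of codimension at least $\varkappa$ meets a generic subspace of dimension $\varkappa$ only at the origin. So it suffices to show that $\operatorname{codim}Z\ge\varkappa$.

Let $\mathcal O=\C[[z]]$ and $P\in Z$. By the Smith normal form, $P\mathcal O^N$ has codimension at least $k+1$ in $\mathcal O^n$. Hence it is contained in a submodule $\Lambda$ of codimension exactly $k+1$. By the Hermite normal form, $\Lambda=A\mathcal O^n$, where $A$ is an upper triangular polynomial matrix with
$$
A_{ii}=z^{\alpha_i},\qquad \sum_i\alpha_i=k+1,\qquad \deg A_{ij}<\alpha_i\ \text{ for } j>i.
$$
For each of the finitely many choices of the $\alpha_i$, such matrices depend on $\sum_i(n-i)\alpha_i\le(n-1)(k+1)$ parameters.

The inclusion $P\mathcal O^N\subset\Lambda$ is algebraic in $(A,P)$: it says that $z^{k+1}$ divides $(\operatorname{adj}A)P$. Since $\Lambda\supset z^{k+1}\mathcal O^n$, for fixed $A$ it imposes $k+1$ independent linear conditions on each column of $P$. Therefore
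$$
\operatorname{codim}Z\ge N(k+1)-(n-1)(k+1)=\varkappa.\quad\blacksquare
$$

{\bf Proof of Theorem \ref{zoom}.} Let $S$ be the unit sphere of $\mathcal L$. Put $\Theta_\varepsilon(P)=\Theta(P^\varepsilon)$, where $P^\varepsilon(z)=P(\varepsilon z)$. These maps are odd and continuous.

Let $\pi^{(\nu)}$ be the vector of maximal minors of $P_\nu^{\varepsilon_\nu}$, and let $\rho_\nu$ be its $L^2$ norm. By Lemma \ref{jets} and the compactness of $S$, we have $\rho_\nu\ge\delta\varepsilon_\nu^k$ with $\delta>0$ independent of $\nu$. The coefficients of $\pi^{(\nu)}$ of index greater than $k$ are $O(\varepsilon_\nu^{k+1})$. Hence, along a subsequence, $\pi^{(\nu)}/\rho_\nu$ converges to a nonzero vector polynomial $\pi=(\pi_J)$ of degree at most $k$.

Let $h_\nu$ be the determinant of the outer factor of $P_\nu^{\varepsilon_\nu}(P_\nu^{\varepsilon_\nu})^*$. Then $|h_\nu|=\|\pi^{(\nu)}\|$ on $\T$ and $\deg h_\nu\le nk$. So we may assume that $h_\nu/\rho_\nu$ converges to a polynomial $h$. We have $|h|=\|\pi\|$ on $\T$, and by Hurwitz's theorem $h$ has no zeros in $\dd$.

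We may also assume that $\Theta_{\varepsilon_\nu}(P_\nu)$ converges locally uniformly in $\dd$ to a contractive analytic function $\Theta$. Then $\det\Theta_J=\pi_J/h$, and so $\Theta\in\cC_k$ by Lemma \ref{deg}. The convergence is weak in $L^2$, and all functions in $\cC$ have the same $L^2(\bS_2)$ norm. Hence the convergence is strong. \bl

\section{\bf Borsuk--Ulam theorems for matrix functions}

The result of this section produces a zero of an equivariant map and, at the same time, an equilibrium point in the simplex
$$
\Sigma=\Big\{\lambda\in\R^M:\ \lambda_i\ge0,\ \sum_i\lambda_i=1\Big\}.
$$

\medskip

{\bf Definition.} Let $f$ be a map defined on a set of $n\times N$ matrix functions that is invariant under right multiplication by constant unitary matrices. We say that $f$ is {\it $k$-symmetric} if one of the following holds:

(A) $N=n$, $f$ takes values in $\mm_{k,n}$, and $f(FU)=f(F)U$ for all constant unitary $U$;

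(B) $N\ge n$, $f$ takes values in $\R^l$ with $l<2\varkappa$, and $f(-F)=-f(F)$.

\begin{thm}\label{BU}
Let $f$ be a continuous map on $\cC\times\Sigma$ that is $k$-symmetric in the first variable, of the same type for all $\lambda$. Let $w:\cC\times\Sigma\to\R^M$ be continuous, with $w(\Theta U,\lambda)=w(\Theta,\lambda)$ for all constant unitary $U$. Then there exist $\Theta\in\cC_k$ and $\lambda\in\Sigma$ such that
\begin{equation}\label{eq}
f(\Theta,\lambda)=0\quad\text{and}\quad\sum_i\lambda_iw_i(\Theta,\lambda)=\max_iw_i(\Theta,\lambda).
\end{equation}
\end{thm}

We first establish a lemma on vector bundles.

\begin{lem}\label{euler}
Let $E$ be a real vector bundle over a closed manifold $Y$. Suppose that its Euler class $e(E)$ is nonzero, either modulo $2$ or, if $E$ is oriented, over $\mathbb Z$. Let $\sigma(y,\lambda)\in E_y$ and $w(y,\lambda)\in\R^M$ be continuous on $Y\times\Sigma$. Then at some point $\sigma=0$ and $\sum_i\lambda_iw_i=\max_iw_i$.
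\end{lem}

\Pf Let $\Pi:\R^M\to\Sigma$ be the nearest point projection. Consider the sections
$$
\sigma_t(y,x)=\Big(t\sigma(y,\Pi x),\ x-t\big(\Pi x+w(y,\Pi x)\big)\Big),\qquad 0\le t\le1,
$$
of $E\oplus\R^M$ over $Y\times D$, where $D$ is a closed ball in $\R^M$ centered at $0$. If $D$ is large, none of them vanishes on $Y\times\partial D$. Hence they all pull the Thom class back to the same element of $H^*(Y\times D,Y\times\partial D)$. For $t=0$ this element is the cross product of $e(E)$ and a generator of $H^M(D,\partial D)$. It is nonzero by the K\"unneth formula. Thus $\sigma_1$ vanishes at some point $(y,x)$.

Put $\lambda=\Pi x$. Then $\sigma(y,\lambda)=0$ and $w(y,\lambda)=x-\Pi x$. By the defining property of $\Pi$, we have $(w(y,\lambda),\lambda'-\lambda)\le0$ for all $\lambda'\in\Sigma$. This is the second assertion. \bl

\medskip

{\bf Proof of Theorem \ref{BU}.} In case (A) we use Theorem \ref{tower}. The expressions
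$$
f\big(\Theta(P_y\iota),\lambda\big)\,\iota^{-1}\quad\text{and}\quad w\big(\Theta(P_y\iota),\lambda\big)
$$
do not depend on the unitary operator $\iota:\C^n\to(E_k)_y$ and are continuous in $(y,\lambda)$. The first takes values in the bundle $\operatorname{Hom}(E_k,\C^k)$. This bundle is the sum of $k$ copies of $E_k^*$, so its Euler class is $e_k^k\ne0$. Lemma \ref{euler} gives \eqref{eq}.

In case (B) we use Theorem \ref{zoom}. For fixed $\varepsilon$, the odd map $P\mapsto f(\Theta_\varepsilon(P),\lambda)$ is a section of the sum of $l$ tautological line bundles over $S/\{\pm1\}=\R\pp^{2\varkappa-1}$. The Euler class of this bundle modulo $2$ is nonzero, since $l\le2\varkappa-1$. The map $P\mapsto w(\Theta_\varepsilon(P),\lambda)$ is even. By Lemma \ref{euler}, \eqref{eq} holds at some point $(\Theta_\varepsilon(P_\varepsilon),\lambda_\varepsilon)$. Along a sequence $\varepsilon\to0$ these points converge to a point of $\cC_k\times\Sigma$, and \eqref{eq} passes to the limit. \bl

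\medskip

{\bf Remark.} Take $M=1$ and let $f$ be linear of type (A). We find that every weak-$*$ closed subspace of codimension $k$ in $H^\infty(\C^n)$ contains all columns of some $n\times n$ inner function of degree at most $k$.

\section{\bf Approximation numbers of Hankel operators}

In this section we prove the main results. Throughout the section $\Phi\in L^p(\mm_{m,n})$, $k\ge0$, and $N\ge n$.

\begin{thm}\label{T1}
We have
$$
d_k(\Phi)=\min\big\|H_\Phi^{\{N\}}-K^{\{N\}}\big\|,
$$
where the minimum is over all bounded operators $K:H^q(\C^n)\to H^2_-(\C^m)$ of rank at most $k$. It is attained at $K=H_Q$ for every best approximant $Q\in H^p_{(k)}$.
\end{thm}

\begin{thm}\label{T2}
If $Nk\le j<(N-n+1)(k+1)$, then
$$
a_j\big(H_\Phi^{\{N\}}\big)=d_k(\Phi).
$$
In particular, this holds for $j=Nk$ whenever $N>(n-1)(k+1)$.
\end{thm}

Both theorems will be deduced from the next one. Let $\mathcal B$ be the closed unit ball of $H^q(\bS_s^{n,N})$. We give it the topology of $L^q$ if $q<\infty$ and the topology of $L^2$ if $q=\infty$. The functionals allowed by our convention are continuous on $\mathcal B$.

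\begin{thm}\label{key}
Let $f$ be a continuous $k$-symmetric map on $\mathcal B$, and let $0\le t<d_k(\Phi)$. Then there exists $F\in\mathcal B$ such that
$$
f(F)=0\quad\text{and}\quad\|\pp_-\Phi F\|_{2,2}>t.
$$
\end{thm}

\Pf For $\Omega\in\mathcal W$ and $Q\in L^2(\mm_{m,n})$, put
$$
\omega_\Omega(Q)=\int\trace\big((\Phi-Q)\Omega(\Phi-Q)^*\big).
$$
This function of $Q$ is continuous and convex on $L^2$, and so weakly lower semicontinuous. Let us show that there are $\Omega_1,\dots,\Omega_M\in\mathcal W$ such that
\begin{equation}\label{fin}
\max_i\omega_{\Omega_i}(Q)>t^2\quad\text{for all }Q\in H^2_{(k)}.
\end{equation}
Choose any $\Omega_1\in\mathcal W$. The set of $Q\in H^2_{(k)}$ with $\omega_{\Omega_1}(Q)\le t^2$ is bounded and weakly closed in $L^2$, hence weakly compact. Each of its elements satisfies $\|\Phi-Q\|_{p,r}>t$, the norm being infinite if $Q\notin L^p$. By \eqref{dual}, this set is covered by the weakly open sets $\{\omega_\Omega>t^2\}$, $\Omega\in\mathcal W$. A finite subcover gives \eqref{fin}.

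For $\lambda\in\Sigma$, let $V_\lambda$ be the outer factor of $\Omega_\lambda=\sum_i\lambda_i\Omega_i\in\mathcal W$. By \S\,2.2, both $V_\lambda$ and $V_\lambda^{-1}$ depend continuously on $\lambda$ in the norm of $H^\infty$. For $(\Theta,\lambda)\in\cC\times\Sigma$, put
$$
F=V_\lambda\Theta\quad\text{and}\quad Q=(\pp_+\Phi F)\,\Theta^*V_\lambda^{-1}.
$$
Since $FF^*=\Omega_\lambda$, we have $\|F\|_{q,s}^2=\|\Omega_\lambda\|_{q/2,s/2}\le1$, and so $F\in\mathcal B$. Since $\Theta\Theta^*=I$, we have
\begin{equation}\label{err}
(\Phi-Q)V_\lambda=(\pp_-\Phi F)\,\Theta^*.
\end{equation}

The functions $F$ are uniformly bounded, and convergence in $\cC$ implies convergence in measure. By dominated convergence, $F\in\mathcal B$ and $Q\in L^2$ depend continuously on $(\Theta,\lambda)$. If $\Theta$ is replaced by $\Theta U$, then $F$ becomes $FU$ and $Q$ does not change. Thus Theorem \ref{BU} applies to the maps
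$$
(\Theta,\lambda)\mapsto f(F)\quad\text{and}\quad w_i(\Theta,\lambda)=\omega_{\Omega_i}(Q).
$$
Let $(\Theta,\lambda)\in\cC_k\times\Sigma$ be the point it provides. Then $f(F)=0$, and $Q\in H^2_{(k)}$ by \eqref{poles}. Using \eqref{err}, \eqref{eq}, and \eqref{fin}, we obtain
\begin{align*}
\|\pp_-\Phi F\|_{2,2}^2&\ge\|(\Phi-Q)V_\lambda\|_{2,2}^2=\omega_{\Omega_\lambda}(Q)\\
&=\sum_i\lambda_i\omega_{\Omega_i}(Q)=\max_i\omega_{\Omega_i}(Q)>t^2.\quad\blacksquare
\end{align*}

{\bf Proof of Theorem \ref{T1}.} Let $Q$ be a best approximant. Then $\rank H_Q\le k$, and by H\"older's inequality
\begin{equation}\label{up}
\big\|H_\Phi^{\{N\}}-H_Q^{\{N\}}\big\|\le\|\Phi-Q\|_{p,r}=d_k(\Phi).
\end{equation}

For the opposite inequality we may assume that $N=n$, since adding zero columns to $F$ does not change the norms involved. Let $K=\sum_{i=1}^k\varphi_i(\cdot)g_i$. Define $f(F)\in\mm_{k,n}$ to be the matrix whose $(i,j)$ entry is the value of $\varphi_i$ at the $j$th column of $F$. Then $f$ is of type (A), and $f(F)=0$ implies $K^{\{n\}}F=0$. By Theorem \ref{key}, $\|H_\Phi^{\{n\}}-K^{\{n\}}\|\ge d_k(\Phi)$. \bl

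\medskip

{\bf Proof of Theorem \ref{T2}.} The operator $H_Q^{\{N\}}$ in \eqref{up} has rank at most $Nk\le j$, so $a_j\le d_k(\Phi)$. An arbitrary operator $K$ of rank at most $j$ on $H^q(\bS_s^{n,N})$ is given by $j$ functionals. They define an odd map into $\R^{2j}$, which is of type (B) because $j<\varkappa$. By Theorem \ref{key}, $\|H_\Phi^{\{N\}}-K\|\ge d_k(\Phi)$. \bl

\medskip

Linearity of the approximating operator plays no role in the last proof. This gives the following statement about nonlinear widths in the sense of \cite{DHM}.

\begin{thm}\label{T3}
Let $l<2(N-n+1)(k+1)$. For every continuous map $\alpha:\mathcal B\to\R^l$ and every map $\beta:\R^l\to H^2_-(\bS_2^{m,N})$,
$$
\sup_{F\in\mathcal B}\big\|H_\Phi^{\{N\}}F-\beta(\alpha(F))\big\|_{2,2}\ge d_k(\Phi).
$$
If $l\ge2Nk$, then equality is attained by real linear maps.
\end{thm}

\Pf Apply Theorem \ref{key} to $f(F)=\alpha(F)-\alpha(-F)$. The resulting functions $F$ and $-F$ have the same image under $\beta\circ\alpha$, while their images under $H_\Phi^{\{N\}}$ are more than $2t$ apart. So the error exceeds $t$ at one of them. The last assertion follows from \eqref{up}. \bl

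\medskip

{\bf Remark.} Let $p=r=2$. Then $d_k(\Phi)$ is the $L^2(\bS_2)$ distance from $\pp_-\Phi$ to the rational functions of McMillan degree at most $k$ in $H^2_-$. The ball $\mathcal B$ consists of the contractive analytic $n\times N$ functions. Thus the error of optimal $H_2$ model reduction is an approximation number of the Hankel operator from $H^\infty(\bS_\infty^{n,N})$ to $H^2_-(\bS_2^{m,N})$, for instance with $N=n(k+1)$.

\section{\bf The number of columns}

For $p=r=\infty$ a single column is enough in \eqref{m1} and \eqref{m2}. We show here that this case is the only exception.

\begin{thm}\label{sharp}
Let $(p,r)\ne(\infty,\infty)$, $1\le N<n$, and $k\ge0$. There exist rational $n\times n$ matrix functions $\Phi\in L^\infty$ and $R\in H^\infty_{(k)}$ such that
$$
\big\|H_\Phi^{\{N\}}-H_R^{\{N\}}\big\|<d_k(\Phi).
$$
In particular, both \eqref{m1} and \eqref{m2} fail for $\Phi$.
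\end{thm}

We begin with the case $k=0$. For $r=\infty$ the construction is the $n\times n$ version of the $2\times2$ example in \cite{BNP}, \S\,5.

\begin{lem}\label{weird}
Under the same assumptions, there is a rational unitary-valued $n\times n$ function $U$ such that $\|H_U^{\{N\}}\|<d_0(U)$.
\end{lem}

\Pf If $r<\infty$, take $U=\bar zI$. Then $d_0(U)\ge\|\hat U(-1)\|_{\bS_r}=n^{1/r}$, while
$$
\|H_U^{\{N\}}F\|_{2,2}=\|F(0)\|_{\bS_2}\le N^{1/r}\|F(0)\|_{\bS_s}\le N^{1/r}\|F\|_{q,s}.
$$

Now let $r=\infty$ and $p<\infty$, so that $s=2$ and $q>2$. Let $X_1,\dots,X_{n^2-1}$ be a basis of the self-adjoint matrices of trace zero. For small $\delta>0$ the function
$$
W(e^{i\theta})=\frac1nI+\delta\sum_jX_j\cos j\theta
$$
is positive definite and has trace $1$, and its values span all self-adjoint matrices. By \S\,2.2 we can write
$$
W=\Psi^*\Psi,\qquad A=\Psi\Psi^*,\qquad A^2=GG^*,
$$
where $\Psi$ and $G$ are polynomials invertible in $H^\infty$. The function $U=\bar zG^{-1}A$ is unitary-valued and $AU^*=zG$. For $Q\in H^p$ we have
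$$
\int\trace\big((U-Q)AU^*\big)=\int\trace A=1.
$$
Since $\|AU^*\|_{\bS_1}=1$ on $\T$, it follows that $d_0(U)=1$.

Suppose that $\|H_U^{\{N\}}\|=1$. Since $U$ is rational, the operator has finite rank, and its norm is attained at some $F$ with $\|F\|_{q,2}=1$. Then
$$
1=\|\pp_-UF\|_{2,2}\le\|F\|_{2,2}\le\|F\|_{q,2}=1.
$$
Hence $UF\in H^2_-$ and $\trace FF^*=1$ almost everywhere. Therefore $F(UF)^*=zFF^*A^{-1}G$ belongs to $zH^\infty$, and so $FF^*A^{-1}\in H^\infty$. The function
$$
C=\Psi^{-1}FF^*A^{-1}\Psi=\Psi^{-1}FF^*(\Psi^*)^{-1}
$$
is analytic and self-adjoint, hence constant. We have $\trace WC=\trace FF^*=1=\trace W$ on $\T$. By the choice of $W$, $C=I$. Thus $FF^*=A$ has rank $n$, which is impossible for $N<n$. \bl

\medskip

{\bf Proof of Theorem \ref{sharp}.} Let $U$ be as in Lemma \ref{weird}. We may assume that $k\ge1$. Put
$$
b=\Big(\frac{a-z}{1-az}\Big)^k,\qquad 0<a<1.
$$
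As $a\to1$, we have $b^2U\to U$ in $L^2$. Best analytic approximants to $b^2U$ are bounded in $L^2$, so weak lower semicontinuity gives $\liminf d_0(b^2U)\ge d_0(U)$. Fix $a$ such that $d_0(b^2U)>\|H_U^{\{N\}}\|$.

Let $R_0=\operatorname{diag}(\bar b,0,\dots,0)\in H^\infty_{(k)}$ and $\Phi_c=U+cR_0$. The operator $H_{\Phi_c}-H_{cR_0}=H_U$ does not depend on $c$. So it suffices to prove that
\begin{equation}\label{lim}
\limsup_{c\to\infty}d_k(\Phi_c)\ge d_0(b^2U).
\end{equation}

Write a best approximant to $\Phi_c$ as $Q_c=cR_0+D_c$. Then $\|U-D_c\|_{p,r}=d_k(\Phi_c)\le\|U\|_{p,r}$. Let $D$ be a weak $L^2$ limit of $D_c$ along a sequence $c\to\infty$. The left-hand side of \eqref{lim} is at least $\|U-D\|_{p,r}=\|b^2U-b^2D\|_{p,r}$. It remains to show that $b^2D$ is analytic.

Let $f_1,\dots,f_k$ be an orthonormal basis of the space of columns whose first entry is in $H^2\ominus bH^2$ and whose other entries vanish. Put $g_i=\bar bf_i\in H^2_-$. Let $f_0=bf$ and $g_0=\bar bg$, where $f\in H^2(\C^n)$ and $g\in H^2_-(\C^n)$ are trigonometric polynomials. All these functions are bounded. For $0\le i,j\le k$, the inner product $(R_0f_i,g_j)$ equals $1$ if $i=j\ge1$ and equals $0$ otherwise. Since $\rank H_{Q_c}\le k$,
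$$
0=\det\big\{(Q_cf_i,g_j)\big\}_{0\le i,j\le k}=c^k(D_cf_0,g_0)+O(c^{k-1}).
$$
Hence $(b^2Df,g)=(Df_0,g_0)=0$ for all such $f$ and $g$, and so $b^2D\in H^2$. \bl

\medskip

{\bf Remark.} Theorems \ref{T1} and \ref{sharp} determine exactly for which $N$ formula \eqref{m1} holds for all $\Phi$. We do not know whether \eqref{m2} remains true in the range $n\le N\le(n-1)(k+1)$.

\section{\bf Exponents less than $2$}

In this section $1\le p,r\le\infty$. If $p<2$ or $r<2$, then \eqref{exp} has no solutions in the admissible range, and we let the Hankel operator take values in a quotient space:
$$
\Gamma_\Phi^{\{N\}}:H^\infty(\bS_\infty^{n,N})\to L^p(\bS_r^{m,N})/H^p(\bS_r^{m,N}),\qquad \Gamma_\Phi^{\{N\}}F=\Phi F+H^p.
$$

\begin{thm}
Let $\Phi\in L^p(\mm_{m,n})$ and $N\ge n$. Then
$$
d_k(\Phi)=\inf_{\rank K\le k}\big\|\Gamma_\Phi^{\{N\}}-K^{\{N\}}\big\|,
$$
where $K$ acts from $H^\infty(\C^n)$ to $L^p(\C^m)/H^p(\C^m)$. Moreover, $d_k(\Phi)=a_j(\Gamma_\Phi^{\{N\}})$ for $Nk\le j<(N-n+1)(k+1)$.
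\end{thm}

\Pf For $Q\in H^p_{(k)}$, the operator $\Gamma_Q^{\{1\}}$ has rank at most $k$ and $\|\Gamma_{\Phi-Q}^{\{N\}}\|\le\|\Phi-Q\|_{p,r}$. This gives the upper estimates for the operator quantities.

For the lower estimates, form a $k$-symmetric map $f$ from the functionals of the approximating operator, as in the proofs of Theorems \ref{T1} and \ref{T2}. As before, for the first formula we may take $N=n$. Theorem \ref{BU} with $M=1$ and $w=0$ gives $\Theta\in\cC_k$ with $f(\Theta)=0$. We have $\|\Theta\|_{\infty,\infty}=1$, and by \eqref{poles},
$$
\big\|\Gamma_\Phi^{\{N\}}\Theta\big\|=\inf_{G\in H^p}\|\Phi\Theta-G\|_{p,r}\ge\inf_{G\in H^p}\|\Phi-G\Theta^*\|_{p,r}\ge d_k(\Phi).\quad\blacksquare
$$

\end{document}
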